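\documentclass[prl,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ef}{\varepsilon_{\rm F}}
\newcommand{\kf}{k_{\rm F}}
\newcommand{\Eb}{E_{\rm b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title{Weight and Line Shape of the Dark Continuum of the Resonant Fermi Polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional resonant Fermi polaron has a dark continuum, and we determine it exactly in the molecular limit. The spectral weight between the two branches is $(\kf a)^8$ times a universal line shape. This line shape is given by a convergent $p$-wave three-body series and has positive weight on every interval. The ratio of the dark-continuum weight to that of the lower peak, previously estimated by numerical analytic continuation, therefore vanishes as $(\kf a)^5$. We also prove an explicit bound on the negative-frequency spectrum at finite coupling. Both results hold in the thermodynamic limit, with no truncation in the number of particle-hole pairs, and trace the suppression to the Pauli principle.
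\end{abstract}

\maketitle

Ultracold atoms near a broad Feshbach resonance realize one of the simplest strongly coupled many-body problems: a single impurity in an ideal Fermi gas \cite{review}. In three dimensions and for equal masses, its only parameter is $\kf a$, the product of the Fermi wavevector and the scattering length. For $a>0$, radiofrequency spectroscopy finds an attractive and a repulsive branch \cite{kohstall,scazza}. When $\kf a$ is small, they are separated by approximately the dimer binding energy $\Eb$.

Kinematics allows excited states everywhere between the branches, but variational and renormalization group calculations find little spectral weight there \cite{massignan,schmidt}. Goulko, Mishchenko, Prokof'ev, and Svistunov \cite{goulko} showed by diagrammatic Monte Carlo and analytic continuation that this ``dark continuum'' is physical for $\kf a\lesssim1$. They obtained numerical upper estimates for its weight $I_2$ relative to the weight $I_1$ of the lower peak. The mechanism, the dependence on $\kf a$, and the line shape were left undetermined.

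Later analytic work has mostly concerned heavy impurities. Pimenov and Goldstein \cite{pimenov} described the two branches by an expansion in the number of holes, carrying out the two-hole calculation in two dimensions. A dark continuum occurs for a static impurity in a gapped superfluid \cite{wang}. A recent study attributes the suppression just above the peak to the recoil gap of an approximate quadratic Hamiltonian \cite{massgap}. We know of no analytic bound or asymptotic law for the dark continuum of the equal-mass problem.

In this paper we derive both. In particular, we prove that $I_2/I_1\sim c\,(\kf a)^5$ as $\kf a\to0$, with $c>0$ given by an explicit series. The physical input is the destructive interference between holes that Combescot and Giraud \cite{combescot} identified as the reason for the accuracy of the Chevy energy \cite{chevy}. We turn it into an estimate on the exact spectrum at real frequencies.

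We set $\hbar=2m=1$, so that $\ef=\kf^2$, $\Eb=2/a^2$, and the density is $n=\kf^3/6\pi^2$. We write $\int_\bk=\int d^3k/(2\pi)^3$. Unless stated otherwise, hole momenta satisfy $q<\kf$, and particle momenta satisfy $\kf<k,l<\Lambda$. In the frame of the impurity \cite{llp}, at zero total momentum, the Hamiltonian is
\begin{align}
H&=H_0+gV^\dagger V,\qquad H_0=T+\bP^2,\label{H}\\
T&=\int_\bk w_k\,c^\dagger_\bk c_\bk-\int_\bq w_q\,h^\dagger_\bq h_\bq ,\nonumber\\
\bP&=\int_\bk\bk\,c^\dagger_\bk c_\bk-\int_\bq\bq\,h^\dagger_\bq h_\bq .\nonumber
\end{align}
Here $w_k=k^2-\kf^2$, so $T\ge0$, and $1/g=1/8\pi a-\Lambda/4\pi^2<0$. The fermion field at the impurity is
\begin{equation}
V=C+\sqrt n\,\bar h^\dagger,\quad C=\int_\bk c_\bk,\quad
\bar h^\dagger=\frac1{\sqrt n}\int_\bq h^\dagger_\bq .
\end{equation}
It creates holes in a \emph{single} normalized mode $\bar h$, and $(\bar h^\dagger)^2=0$.

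The operator $H$ acts on states with equally many particles and holes. At fixed $\Lambda$ the interaction is bounded uniformly in the volume, so the Dyson series converges term by term to that of Eq.~(\ref{H}) in the thermodynamic limit. Let $\Omega$ be the filled Fermi sea. The spectral function is defined by
\begin{equation}
G(z)=\langle\Omega,(H-z)^{-1}\Omega\rangle=\int\frac{A(\omega)\,d\omega}{\omega-z},
\end{equation}
where $A\,d\omega$ is understood as a measure. Our results hold for every limit point of this measure as $\Lambda\to\infty$, tested against continuous functions of compact support.

To state them, write $z=-2\kappa^2$ and introduce the inverse in-medium T-matrix $d$,
\begin{align}
u(\bk,\bq)&=\frac{1}{2(k^2-\bk\cdot\bq+\kappa^2)},\nonumber\\
d(q)&=\frac1g+\int_\bk u(\bk,\bq).
\end{align}
Let $\bar d=n^{-1}\int_\bq d(q)$ and $F(z)=1-z\bar d/n$. These functions have finite limits as $\Lambda\to\infty$. Since $F(\omega)/|\omega|$ increases with $\omega<0$, $F$ has only one negative zero, which is a variational polaron energy.

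Our first result limits the weight away from this zero. For $0<\kf a\le2$ and $\omega<-\ef/2$,
\begin{equation}
\int_{-\infty}^{\omega}\!F^2A\,d\omega'\le\Big(1+\frac1{\kf a}\Big)\big(0.023\,y^2+0.085\,y^3\big),
\label{res1}
\end{equation}
where $y^2=4\ef/(2|\omega|-\ef)$.

Our second result is the exact limiting spectrum between the branches. For all $0<x_1<x_2<1$,
\begin{equation}
\lim_{\kf a\to0}\frac1{(\kf a)^8}\int_{-x_2\Eb}^{-x_1\Eb}\!\!A\,d\omega=\int_{x_1}^{x_2}\!D(x)\,dx>0,
\label{res2}
\end{equation}
with
\begin{equation}
D(x)=\frac{32}{135\pi^3}\,\frac{p^3|f(p)|^2}{x^2(1-\sqrt x)^2},\quad p^2=\frac43(1-x).
\label{D}
\end{equation}
The amplitude $f=\sum_{j\ge0}f_j$ solves a $p$-wave Skorniakov--Ter-Martirosian equation \cite{stm}. In units $a=1$, where $\kappa^2=x$, it is defined by
\begin{align}
f_0(k)&=(k^2+\kappa^2)^{-2},\nonumber\\
f_{j+1}(k)&=\frac2\pi\int_\Gamma\frac{l^4\,Q(k,l)f_j(l)}{R(l)-1}\,dl,\label{series}\\
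Q(k,l)&=\int_0^1\frac{t^2\,dt}{(k^2+l^2+\kappa^2)^2-k^2l^2t^2}.\nonumber
\end{align}
Here $R(l)=\sqrt{\kappa^2+3l^2/4}$, and $\Gamma$ is the ray $\arg l=-\pi/4$. Rotating the contour in this way is a standard device \cite{hetherington}. We show below that the series converges geometrically.

Both results start from an identity for states with one particle-hole pair. For a number $\alpha$ and a function $\chi(q)$, put
\begin{equation}
\psi=\alpha\Omega-\int_{\bk,\bq}\chi(q)\,u(\bk,\bq)\,c^\dagger_\bk h^\dagger_\bq\Omega ,
\end{equation}
and let $\hat\chi=\int_\bq\chi(q)h^\dagger_\bq\Omega$. Then $(H_0-z)\psi=(\int_\bq\chi-z\alpha)\Omega-V^\dagger\hat\chi$ and $V\psi=\hat\chi/g+\eta$, where $\eta=\eta_1+\eta_2$ and
\begin{align}
\eta_1&=\int_\bq[\alpha-d(q)\chi(q)]\,h^\dagger_\bq\Omega,\nonumber\\
\eta_2&=\sqrt n\int_{\bk,\bq}\chi(q)\,u(\bk,\bq)\,c^\dagger_\bk\bar h^\dagger h^\dagger_\bq\Omega .
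\label{eta}
\end{align}
With $Y=gV^\dagger$, it follows that
\begin{equation}
(H-z)\psi=\Big(\int_\bq\chi-z\alpha\Big)\Omega+Y\eta .
\label{identity}
\end{equation}
Any part of $\chi u$ that is independent of $\bq$ drops out of $\eta_2$, because $(\bar h^\dagger)^2=0$. This is the Pauli cancellation.

The residual $Y\eta$ couples to states with arbitrarily many pairs. We control all of them through the operator
\begin{equation}
\Phi(z)=-1/g-VG_0V^\dagger,\qquad G_0=(H_0-z)^{-1},
\end{equation}
which acts on states with one extra hole. The resolvent equation gives
\begin{equation}
\Phi(z)^{-1}=|g|+Y^\dagger(H-z)^{-1}Y .
\label{krein}
\end{equation}
Let $\gamma=1/a+\kf$ and $s=8\gamma^2+\kf^2$. We claim that, for $0<\kf a\le2$ and $\Lambda/\gamma$ above an absolute constant,
\begin{equation}
8\pi\,\Phi(-s)\ge0.92\,\gamma .
\label{stab}
\end{equation}
Stability bounds for this model are known \cite{correggi,ms1,ms2,goto}. We need one with explicit constants, measured from the Fermi sea and uniform in the cutoff. Our proof adapts the weighted Schwarz inequality of Moser and Seiringer \cite{ms1} to the particle-hole formulation, which Griesemer and Linden used in two dimensions \cite{linden}. We use the rearrangement inequality $\int\phi_1\phi_2\le\int\phi_1^*\phi_2^*$ for nonnegative functions \cite{liebloss}. Here $\phi^*$ is the radially decreasing function whose level sets have the same volumes as those of $\phi$.

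Set $b_0=2\gamma$, so that $b_0\ge3\kf$ and $s=2b_0^2+\kf^2$. Split $V=V_{\rm f}+V_{\rm s}$, where $V_{\rm f}$ annihilates the fast particles, those with $k^3>2\kf^3$. Since $\{V_{\rm s},V_{\rm s}^\dagger\}=2n$, we have $\|V_{\rm s}\|^2\le2n$. At $z=-s$, with integrals restricted to fast momenta, anticommutation gives
\begin{align}
&V_{\rm f}G_0V_{\rm f}^\dagger=\int_\bl\frac1{2(\bl+\bP/2)^2+B}-X,\label{split}\\
&X=\int_{\bk,\bl}c^\dagger_\bk\frac1{T+w_k+w_l+(\bP+\bk+\bl)^2+s}\,c_\bl ,\nonumber
\end{align}
where $B\equiv2b^2=T+\bP^2/2+2b_0^2$. The first integral increases if its integrand is centered and its domain is enlarged to $l<\Lambda$. Hence
\begin{equation}
-\frac1g-V_{\rm f}G_0V_{\rm f}^\dagger\ge-\frac1{8\pi a}+\Delta(b)+X,
\end{equation}
with
\begin{equation*}
\Delta(b)=\int_{l<\Lambda}\frac{B}{2l^2(2l^2+B)}=\frac b{4\pi^2}\arctan\frac\Lambda b .
\end{equation*}

To bound $X$, fix all excitations other than $\bk$ and $\bl$, and let $T'$ and $\bP'$ be their energy and momentum. In the variables $\bk'=\bk+\bP'/3$ and $\bl'=\bl+\bP'/3$, the denominator is $\Sigma+2\bk'\cdot\bl'$, where
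\begin{equation*}
\Sigma=2k'^2+2l'^2+T'+\bP'^2/3+s-2\kf^2\ge4|\bk'\cdot\bl'| .
\end{equation*}
The even part of the kernel, $\int_0^\infty e^{-\tau\Sigma}\cosh(2\tau\bk'\cdot\bl')\,d\tau$, is positive semidefinite and may be dropped. The odd part is $-O$, where
\begin{equation*}
2O=\frac1{2(\bl'-\bk'/2)^2+B}-\frac1{2(\bl'+\bk'/2)^2+B}.
\end{equation*}
Here $B$ belongs to the configuration that includes $\bk$, and $B\ge3k'^2/2$. For a wave function $\xi$, use $2|\xi_\bk\xi_\bl|\le|\xi_\bk|^2w_k/w_l+|\xi_\bl|^2w_l/w_k$. The sum of $w_k$ over the fast particles is at most $T\le B-2b_0^2$. Therefore
\begin{equation}
X\ge-(1-b_0^2/b^2)\,J(b),
\end{equation}
where $J(b)$ is any upper bound on $B\int_\bl|O|/w_l$.

The rearrangement of the weight $1/w_l$ takes that value at the radius $r=(l^3-2\kf^3)^{1/3}<\Lambda$. It is at most $\beta/r^2$, with $\beta=(4/3)^{1/3}$. Indeed, for $\kf=1$ and $l^3\ge2$,
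\begin{equation*}
4(l^2-1)^3-3(l^3-2)^2=(l-2)^2(l^4+4l^3-4l-4)\ge0 .
\end{equation*}
We now obtain two choices of $J$. First, $\Sigma\ge4|\bk'\cdot\bl'|$ implies
\begin{equation*}
|O|\le\tfrac13\max_\pm\,[2(\bl'\pm\bk'/2)^2+B]^{-1}.
\end{equation*}
Each level set of $|O|$ thus lies in two balls, and $|O|^*(r)\le\frac13(2^{1/3}r^2+B)^{-1}$. Rescaling $r$ by $2^{1/3}$ shows that we may take $J=\frac13\,2^{4/3}\beta\Delta<0.93\,\Delta$.

Second, $\|O\|_\infty\le1/6b^2$. Bounding the difference in $O$ by a gradient gives
\begin{equation*}
\|O\|_2^2\le\frac{k'^2}{12}\int\frac{l^2\,d^3l}{(l^2+b^2)^4}=\frac{\pi^2k'^2}{96b^3}\le\frac{\pi^2}{72b}.
\end{equation*}
Separating $\min(r^{-2},r_0^{-2})$ from $r^{-2}$, we have for any $r_0>0$
\begin{equation*}
\int\frac{|O|^*}{r^2}\,d^3r\le\frac{8\pi r_0}3\|O\|_\infty+\sqrt{\frac{16\pi}{3r_0}}\,\|O\|_2 .
\end{equation*}
The minimum over $r_0$ is $(96\pi^2\|O\|_\infty\|O\|_2^2)^{1/3}$. We may therefore also take $8\pi J=\frac43\pi^{-2/3}b<\frac58b$.

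For $b\ge15b_0$, the first choice gives $\Delta-J\ge0.07\,\Delta(15b_0)$, which tends to $1.05\,b_0/8\pi$ as $\Lambda/b_0\to\infty$. For $b_0\le b\le15b_0$, we have $8\pi\Delta\to b$ uniformly. The second choice then leads to $\frac38b+\frac58b_0^2/b\ge\frac{\sqrt{15}}4b_0>0.96\,b_0$. Thus $8\pi(\Delta+X)\ge0.96\,b_0$ for large $\Lambda/b_0$.

It remains to include $V_{\rm s}$. We have $G_0^2\le(T+s)^{-2}$, and the exchange kernel $(T+w_k+w_l+s)^{-2}$ is positive semidefinite. The analog of Eq.~(\ref{split}) then gives
\begin{equation}
\|G_0V_{\rm f}^\dagger\|^2\le\int_\bk\frac1{(w_k+s)^2}\le\frac1{8\pi\sqrt2\,b_0}.
\label{cross}
\end{equation}
The same estimate holds for $G_0C^\dagger$. The terms containing $V_{\rm s}$ lower $\Phi$ by at most $2\sqrt{2n}\,\|G_0V_{\rm f}^\dagger\|+2n/s$. Altogether,
\begin{equation*}
8\pi\Phi(-s)\ge0.96\,b_0-\frac1a-1.55\,\frac{\kf^{3/2}}{b_0^{1/2}}-0.43\,\frac{\kf^3}{b_0^2}.
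\end{equation*}
For $b_0\ge3\kf$ the last two terms add up to less than $\kf$ in magnitude, which proves Eq.~(\ref{stab}).

Positivity of $\Phi(-s)$ means that $|g|\,\|G_0^{1/2}V^\dagger\|^2<1$, so $H>-s$. Let $\Pi$ be the spectral projector of $H$ onto $(-\infty,\omega]$, where $-s<\omega<-\ef/2$. Equations (\ref{krein}) and (\ref{stab}) give
\begin{equation}
Y^\dagger\Pi Y\le(s+\omega)\,\Phi(-s)^{-1}\le72\pi\gamma .
\label{window}
\end{equation}
They also imply, for $z$ in a bounded set and $\gamma$ of order one,
\begin{equation}
\|\Phi(z)^{-1}\|\le\frac{\rm const}{{\rm dist}(z,[-s,\infty))},
\label{growth}
\end{equation}
uniformly in the density and the cutoff.

We can now prove Eq.~(\ref{res1}). Choose $\chi=1$ and $\alpha=\bar d$. For real $\lambda<0$, Eq.~(\ref{identity}) reads
\begin{equation*}
(H-\lambda)\psi(\lambda)=nF(\lambda)\Omega+Y\eta(\lambda).
\end{equation*}
Divide $[-s,\omega]$ into short intervals, with spectral projectors $\Pi_i$ and sample points $\lambda_i$. Apply $\Pi_i$ to the identity at $\lambda_i$ and sum over $i$. The terms on the left are mutually orthogonal, so their sum vanishes as the partition is refined. Since $\eta(-\infty)=0$,
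\begin{equation*}
\sum_i\Pi_iY\eta(\lambda_i)=\int_{-\infty}^\omega d\lambda\sum_{i:\lambda_i>\lambda}\Pi_iY\eta'(\lambda).
\end{equation*}
Equation (\ref{window}) therefore yields
\begin{equation}
n^2\|F(H)\Pi\Omega\|^2\le72\pi\gamma\Big(\int_{-\infty}^\omega\|\eta'(\lambda)\|\,d\lambda\Big)^2.
\label{variation}
\end{equation}

Put $\lambda=-2\kappa^2$ and $\rho^2=\kappa^2-\kf^2/4$. The quantity $\|\eta_1'\|^2$ is $n$ times the variance of $\partial_\lambda d=\int_\bk u^2$ over the Fermi ball. At each $k$, the angular average of $u^2$ is a power series in $q^2$ with nonnegative coefficients. The slope of $\partial_\lambda d$ in $q^2$ is thus nonnegative and at most that of the integral over all $\bk$, which is $(32\pi)^{-1}(\kappa^2-q^2/4)^{-1/2}$. The variance of $q^2$ is $12\kf^4/175$, so
\begin{equation}
\|\eta_1'\|^2\le\frac{12}{175}\,\frac{n\kf^4}{(256\pi\rho^3)^2}.
\label{eta1}
\end{equation}

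For $\eta_2$, the Pauli cancellation gives
\begin{equation*}
\|\eta_2'\|^2\le n\int_{\bk,\bq}[u(\bk,\bq)^2-u(\bk,0)^2]^2 .
\end{equation*}
Extend the $\bk$ integral to all space and write $u^2=\int_0^\infty\tau e^{-\tau/u}d\tau$ in both factors, with times $\theta\sigma$ and $(1-\theta)\sigma$. With $\zeta=\sigma q^2/2$, the Gaussian $\bk$ integral equals
\begin{equation*}
(8\pi\sigma)^{-3/2}e^{-2\kappa^2\sigma}\big[e^\zeta-e^{\theta^2\zeta}-e^{(1-\theta)^2\zeta}+1\big].
\end{equation*}
By induction on $m\ge2$, $1-\theta^m-(1-\theta)^m\le m\theta(1-\theta)$. The bracket is therefore at most $2\theta(1-\theta)\zeta e^\zeta$. The time integrals, with measure $\theta(1-\theta)\sigma^3d\sigma\,d\theta$, give at most $q^2/4096\pi\rho^7$. Hence
\begin{equation}
\|\eta_2'\|^2\le\frac{3n^2\kf^2}{20480\,\pi\rho^7}.
\label{eta2}
\end{equation}

The vectors $\eta_1'$ and $\eta_2'$ are orthogonal, and $|d\lambda|=4\rho\,d\rho$. Applying the Schwarz inequality with weight $\rho^{-3}$ to Eqs.~(\ref{eta1}) and (\ref{eta2}), we find
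\begin{equation*}
\frac1{n^2}\Big(\int_{-\infty}^\omega\|\eta'\|\,d\lambda\Big)^2\le\frac{9\kf}{89600\,\rho^2}+\frac{3\kf^2}{2560\,\pi\rho^3},
\end{equation*}
where $\rho$ is now evaluated at $\omega$. Since $y=\kf/\rho$, Eq.~(\ref{variation}) becomes Eq.~(\ref{res1}), with coefficients $81\pi/11200<0.023$ and $27/320<0.085$. The bound passes to the limit $\Lambda\to\infty$ because $F$ converges locally uniformly and the right-hand side is continuous in $\omega$.

To prove Eq.~(\ref{res2}), set $a=1$ and let $\kf\to0$ and $\Lambda\to\infty$ in an arbitrary manner. This includes taking $\Lambda\to\infty$ first. We may assume $s\le9$. We now make the Chevy choice
\begin{equation}
\chi(q)=\frac{\alpha}{d(q)},\qquad\frac1\alpha=\int_\bq\frac1{d(q)}-z .
\end{equation}
Then $\eta_1=0$, and Eq.~(\ref{identity}) gives $(H-z)^{-1}\Omega=\psi-(H-z)^{-1}Y\eta$. Insert this twice into $G$, and use $Y^\dagger\psi=\hat\chi+g\eta$, the orthogonality of $\hat\chi$ and $\eta$, and Eq.~(\ref{krein}). The result is the exact relation
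\begin{equation}
G(z)=\alpha(z)+\langle\eta(\bar z),\Phi(z)^{-1}\eta(z)\rangle .
\label{exact}
\end{equation}

On compact subsets of $\{{\rm Re}\,z<0,\ z\ne-2\}$, we have uniformly $d(0)\to(1-\kappa)/8\pi$ and $d(q)-d(0)=O(\kf^2)$. In particular, $\alpha$ is analytic there and carries no spectral weight between the branches. Moreover,
\begin{multline*}
\chi(q)u(\bk,\bq)-\chi(0)u(\bk,0)\\
=\tfrac12\chi(0)\,\bk\cdot\bq\,f_0(k)+O\big(\kf^2/(1+k^2)\big),
\end{multline*}
and $\chi(0)\to4\pi/[\kappa^2(1-\kappa)]$. For a radial function $v$, define
\begin{equation*}
Uv=\sqrt{\frac5{n\kf^2}}\int_{\bk,\bq}\bk\cdot\bq\;v(k)\,c^\dagger_\bk\bar h^\dagger h^\dagger_\bq\Omega,
\end{equation*}
so that $\|Uv\|^2=\int_\bk k^2|v|^2$. Equation (\ref{eta}) becomes
\begin{equation}
\kf^{-4}\eta=\frac{Uf_0}{3\sqrt5\,\pi\kappa^2(1-\kappa)}+o(1)
\label{source}
\end{equation}
in norm. Each of the two holes contributes a factor $\kf^{3/2}$, and their antisymmetry contributes one more factor $\kf$. This is the origin of the exponent eight.

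We first evaluate Eq.~(\ref{exact}) for real $z\le-10$, where $\kappa>2$. Take Eq.~(\ref{series}) along the real axis. There
\begin{equation*}
Q\le\frac{4}{9(k^2+l^2+\kappa^2)^2},\qquad R-1\ge\frac{\sqrt3}4\sqrt{\kappa^2+l^2}.
\end{equation*}
One iteration therefore maps $(\kappa^2+l^2)^{-3/2}$ to at most $8/(9\sqrt3)<1$ times itself. The series converges, $f=O(k^{-3})$, and $v=f/(R-1)=O(k^{-4})$ satisfies
\begin{equation}
(R(k)-1)v(k)-\frac2\pi\int_0^\infty l^4Q(k,l)v(l)\,dl=f_0(k).
\label{stm}
\end{equation}

Now apply the full many-body operator $\Phi$ to $Uv$. The terms containing $\bar h$ or $\bar h^\dagger$ have norm $O(\sqrt n)$, by Eq.~(\ref{cross}). The remaining part, $-1/g-CG_0C^\dagger$, preserves the particle number and the hole momenta, and it splits as in Eq.~(\ref{split}).

Its diagonal term tends to $(R(k)-1)/8\pi$ and is uniformly $O(1+k)$. To see the latter, combine the loop integrand with $1/2l^2$ and symmetrize under $\bl\to-\bl$. The result is $O(l^{-2})$ for $l\lesssim1+k$ and $O((1+k^2)/l^4)$ beyond. Its exchange kernel is uniformly $O(1/(1+k^2+l^2))$ and tends to $[2(k^2+l^2+\bk\cdot\bl+\kappa^2)]^{-1}$. The $p$-wave projection of this kernel is $1/8\pi$ times the integral term in Eq.~(\ref{stm}), including its sign.

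Since $v=O(k^{-4})$, dominated convergence after rescaling the hole momenta by $\kf$ gives $\|8\pi\Phi Uv-Uf_0\|\to0$. Because $\Phi^{-1}$ is uniformly bounded, Eqs.~(\ref{exact}) and (\ref{source}) imply
\begin{align}
\frac{G-\alpha}{\kf^8}&\to\mathcal G(z)=\frac{4\,S(z)}{45\pi^3\kappa^4(1-\kappa)^2},\label{limit}\\
S(z)&=\int_0^\infty\frac{l^4f_0(l)f(l)}{R(l)-1}\,dl .\nonumber
\end{align}
By Eqs.~(\ref{growth}) and (\ref{source}), the left-hand side is locally uniformly bounded in the half-plane ${\rm Re}\,z<0$ cut along $[-9,0)$. Vitali's theorem extends the convergence to this whole domain.

To continue $S$ to the cut, rotate all integration variables in each term of its series onto $\Gamma$. For real $\kappa\ge1$ this is permitted: on all intermediate rays, $Q=O((1+|k|^2+|l|^2)^{-2})$ and $l^4/(R-1)=O((1+|l|)^3)$, so each iterate is $O((1+|l|)^{-3})$.

Next let ${\rm Re}\,z<0$ and ${\rm Im}\,z\ge0$, so that ${\rm Im}\,\kappa^2\le0$. For $k,l\in\Gamma$, the denominator of $Q$ is $(\kappa^2-iN_+)(\kappa^2-iN_-)$, where $N_\pm=|k|^2+|l|^2\pm|kl|t$. Its modulus is at least $|\kappa|^4+N_+N_-$, and so
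\begin{equation*}
|Q|\le\tfrac13\big(|\kappa|^4+|k|^2|l|^2+|l|^4\big)^{-1}.
\end{equation*}
Put $M(l)=(|\kappa|^2+3|l|^2/8)^{-1/2}$. Then ${\rm Re}\,R\le1/M$, and
\begin{equation*}
|R-1|\ge\frac{|{\rm Im}\,R^2|}{2\,{\rm Re}\,R}\ge\frac38|l|^2M(l).
\end{equation*}
One iteration thus maps $M$ to a function bounded by
\begin{align*}
\frac{16}{9\pi}\int_0^\infty\frac{r^2\,dr}{|\kappa|^4+|k|^2r^2+r^4}
&=\frac{8}{9\sqrt{|k|^2+2|\kappa|^2}}\\
&\le\frac{4\sqrt2}9\,M(k).
\end{align*}
The series converges geometrically, with ratio $4\sqrt2/9<0.63$. The resulting $S$ is analytic in the quadrant and continuous up to the negative real axis. It agrees with Eq.~(\ref{limit}) for $z\le-10$, and hence gives $\mathcal G$ throughout the quadrant.

For $0<\kappa<1$, the only zero of $R-1$ with ${\rm Re}\,l>0$ is $l=p$, where $l^4/(R-1)$ has residue $4p^3/3$. The singularities of $Q(p,l)$ have $|l|>p$ and $|{\rm Re}\,l|\le p/2$, so they make an angle greater than $\pi/3$ with the real axis. Thus $Q(p,l)=O((1+|l|)^{-4})$ on $\Gamma$, and $f(p)$ converges at the same geometric rate.

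Let $S_j$ be the term of $S$ containing $f_j$. Rotate its variables to $\arg l=-\pi/8$, and then move them one at a time to $\arg l=\pi/8$. In this sector $Q$ is analytic and obeys the same decay estimate, since ${\rm Re}(k^2+l^2\pm klt)\ge0.2(|k|^2+|l|^2)$. Collecting the residues, we obtain
\begin{equation*}
S_j-\overline{S_j}=2\pi i\,\frac{4p^3}3\sum_{m=0}^j\overline{f_m(p)}\,f_{j-m}(p).
\end{equation*}
Summation over $j$ gives ${\rm Im}\,S=\frac{4\pi}3p^3|f(p)|^2$. Equivalently,
\begin{equation}
\pi^{-1}{\rm Im}\,\mathcal G(-x\Eb+i0)=D(x)/\Eb .
\label{boundary}
\end{equation}

To pass from $G$ to $A$, we use the Helffer--Sj\"ostrand formula \cite{davies}. A smooth function $\varphi$ of compact support has a smooth extension $\tilde\varphi$, supported in a small complex neighborhood, with $\partial_{\bar z}\tilde\varphi=O(|{\rm Im}\,z|)$. For this extension,
\begin{equation}
\int\varphi A\,d\omega=\frac1\pi\int\partial_{\bar z}\tilde\varphi\;G(z)\,d^2z .
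\label{hs}
\end{equation}
Take $\varphi$ supported in $(-\Eb,0)$. The analytic term $\alpha$ integrates to zero. The remainder is $O(\kf^8/|{\rm Im}\,z|)$ by Eqs.~(\ref{growth}) and (\ref{source}), so dominated convergence applies. Stokes' theorem and Eq.~(\ref{boundary}) then give
\begin{equation*}
\kf^{-8}\int\varphi A\,d\omega\to\int_0^1\varphi(-x\Eb)D(x)\,dx .
\end{equation*}
Approximating an interval from inside and outside proves the limit in Eq.~(\ref{res2}).

This limit is strictly positive. As a function of $\kappa^2$, $f(p)$ is analytic just below the interval $(0,1)$ and continuous up to $(0,1]$. If it vanished on a subinterval, the reflection principle would force it to vanish everywhere, including at $\kappa=1$. At that point $p=0$, and every term can be rotated back to the real axis, where it is positive. Hence $f(0)\ge f_0(0)=1$, a contradiction. This completes the proof of Eq.~(\ref{res2}).

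To compare with the measure of darkness used in Ref.~\cite{goulko}, we also need the weight of the lower branch. Choose $\varphi=1$ on $[-9,-x\Eb]$, where $0<x<1$, with support at negative frequencies. Take $\tilde\varphi=1$ near $z=-\Eb$. On the support of $\partial_{\bar z}\tilde\varphi$,
\begin{equation*}
\alpha=-\frac1z-\frac{8\pi n}{z^2(1-\kappa)}+o(n),
\end{equation*}
while the second term of Eq.~(\ref{exact}) contributes $O(\kf^8)$ to Eq.~(\ref{hs}). The pole at $z=-\Eb$ gives the weight $8\pi na^3[1+o(1)]$, which is the T-matrix value. The same argument shows that the weight below $-(1+\delta)\Eb$ is $O((\kf a)^8)$ for every $\delta>0$. Since $G\to-1/z$, the bulk of the spectrum concentrates at $\omega/\Eb=0$.

The positions of the two branches thus approach $-\Eb$ and $0$ in units of $\Eb$. In Ref.~\cite{goulko}, $I_1$ is the weight up to one quarter of the way from the lower peak to the upper one, and $I_2$ is the weight from there to the midpoint. For any peak positions with these limits, the latter window tends to $[-3\Eb/4,-\Eb/2]$. Therefore
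\begin{align}
I_1&\sim\frac4{3\pi}(\kf a)^3,\qquad \frac{I_2}{I_1}\sim c\,(\kf a)^5,\nonumber\\
c&=\frac{3\pi}4\int_{1/2}^{3/4}D(x)\,dx>0 .
\label{ratio}
\end{align}
As an indication of size, the first term $f_0(p)=9/(4-x)^2$ alone gives $D\approx0.10$ throughout this window, and $c\approx0.06$. We have not evaluated the higher terms and attach no error bar to this number.

Equation (\ref{res1}) controls the same window at finite coupling. For $\Lambda\to\infty$,
\begin{equation*}
\bar d\ge d(0)\ge\frac{1/a-\kappa}{8\pi}-\frac n{|\omega|},
\end{equation*}
so that $F(-x\Eb)\ge\frac{3\pi}2x(1-\sqrt x)/(\kf a)^3$. This exceeds $0.47/(\kf a)^3$ for $1/2\le x\le3/4$. At $\omega=-\Eb/2$ and $\kf a\le1/2$, we also have $y^2\le\frac{16}7(\kf a)^2$. Consequently,
\begin{equation}
\int_{-3\Eb/4}^{-\Eb/2}A\,d\omega\le1.4\,(\kf a)^7\qquad(\kf a\le1/2).
\end{equation}

In conclusion, we have proved the existence of the dark continuum in the zero-range model and found its exact asymptotic weight and line shape. The continuum is not a true gap: for small $\kf a$, every fixed interval of $\omega/\Eb$ between the branches carries positive weight. It is dark because the impurity creates holes in one mode only. Reaching these states requires a second hole in an orthogonal mode, which costs a relative factor $(\kf a)^5$. At finite coupling, the same mechanism appears through the small variances over the Fermi ball in Eqs.~(\ref{eta1}) and (\ref{eta2}).

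Our results concern integrated weights and do not resolve the widths of the two peaks. Although Eq.~(\ref{res1}) holds up to $\kf a=2$, its constants make it useful in the dark window only for $\kf a\lesssim1/2$. Near $\kf a=1$ we do not improve on the numerical estimates of Ref.~\cite{goulko}. On the molecular side, Eqs.~(\ref{res2}) and (\ref{ratio}) provide parameter-free limits against which such calculations, and injection spectroscopy, can be tested.

\end{document}
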